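\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdry}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[ECH of link complements]{Embedded contact homology of link complements and the knot filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colin, Ghiggini and Honda showed that the embedded contact homology of a closed contact $3$-manifold can be computed in the complement of a null-homologous transverse knot, provided no Reeb orbit links the knot negatively. We prove this for every transverse link, with no condition on homology classes or linking numbers, and for Morse-Bott boundary tori of either sign.

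For a null-homologous knot we also identify the whole directed system which defines the relative hat group: it is the homology of the knot filtration in Heegaard Floer homology. Likewise, the full embedded contact knot homology is isomorphic to $HFK^+$ as an $\F[U]$-module with its relative Alexander grading.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

Let $N$ be a compact, connected, oriented $3$-manifold whose boundary is a nonempty union of tori $T_1,\dots,T_r$. We call a contact form $\alpha$ on $N$ {\em admissible} if each $T_i$ is a Morse-Bott torus of closed Reeb orbits and all closed orbits in $int(N)$ are nondegenerate. Let $M$ be the closed manifold obtained by attaching solid tori so that the orbits on $\bdry N$ become meridians. Then $\ker\alpha$ extends to a contact structure $\xi$ on $M$ which, on the solid tori, is rotationally symmetric and transverse to the meridians. The cores form a transverse link $K$, and every transverse link arises in this way (Remark~\ref{existence}). Our aim is to determine the embedded contact homology (ECH) of $(N,\alpha)$ with no assumption on the Reeb flow in the interior beyond nondegeneracy. Coefficients are in $\F=\Z/2\Z$.

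Colin, Ghiggini and Honda introduced groups $ECH(N,\bdry N,\alpha)$ and $\widehat{ECH}(N,\bdry N,\alpha)$, and identified them with $ECH(M)$ and $\widehat{ECH}(M)$ in \cite[Theorem~1.1.1]{CGH1}. Their theorem has four hypotheses: $K$ is connected, $K$ is null-homologous, $\bdry N$ is a negative Morse-Bott torus, and no closed orbit links $K$ negatively. They suspected that the last one is superfluous \cite[Remark~9.7.2]{CGH1}. Brown~\cite{Br} extended the theorem to connected bindings of rational open books, with the Reeb flow transverse to the pages, and Spano~\cite{Sp} used the same local models to define ECH groups for links.

Our first result removes all four hypotheses. The relative groups, and the maps $U_1,\dots,U_r$ associated with the boundary components, are defined in Section~\ref{sub:relative}. In the setting of \cite{CGH1} they are the ones defined there.

\begin{thm}\label{main}
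Let $\alpha$ be any admissible contact form on $N$. Then, for every $A\in H_1(M)$,
\begin{enumerate}
\item $ECH(N,\bdry N,\alpha,A)\simeq ECH(M,\xi,A)$;
\item $\widehat{ECH}(N,\bdry N,\alpha,A)\simeq\widehat{ECH}(M,\xi,A)$.
\end{enumerate}
The isomorphism in (1) takes each of $U_1,\dots,U_r$ to the $U$-map, and $[\varnothing]$ to $[\varnothing]$.
\end{thm}

Suppose now that $\bdry N$ is connected and negative, and that $K$ is null-homologous with a fixed Seifert surface. The linking number with $K$ grades the groups $ECH(N,\alpha)$ and $ECH(int(N),\alpha)$. By definition, $\widehat{ECH}(N,\bdry N,\alpha)$ is the direct limit of the system
$$\cdots\to ECH_j(N,\alpha)\stackrel{e}\longrightarrow ECH_{j+1}(N,\alpha)\to\cdots,$$
whose maps multiply by the elliptic boundary orbit $e$. Theorem~\ref{main}(2) computes the limit. Our second result computes the system itself.

Let $\mathcal F_j(M,K)\subset\widehat{CF}(M)$ be the knot filtration of Ozsv\'ath and Szab\'o~\cite{OS1}, and set
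$$\HH(M,K)=\textstyle\bigoplus_j H_*(\mathcal F_j(M,K)).$$
This is a graded $\F[U]$-module, where $U$ is induced by the inclusions $\mathcal F_j\subset\mathcal F_{j+1}$. It is $HFK^-(M,K)$ with the Alexander grading reversed, and its degreewise dual is $HFK^+(-M,K)$.

\begin{thm}\label{knot}
Let $\alpha$ be admissible, with $\bdry N$ connected and negative and $K$ null-homologous. Then, up to overall shifts of the gradings, there are isomorphisms of graded $\F[U]$-modules
\begin{enumerate}
\item $ECH(N,\alpha)\simeq\HH(-M,K)$, where $U$ acts on the left-hand side as $e$;
\item $ECH(int(N),\alpha)\simeq HFK^+(-M,K)$.
\end{enumerate}
In particular these modules depend neither on $\alpha$ nor on $\xi$.
\end{thm}

The group $ECH(int(N),\alpha)$ is Spano's full embedded contact knot homology. Part (2) proves, for null-homologous knots, his conjecture that it agrees with knot Floer homology. (The conjecture is phrased in \cite{Sp} in terms of the dual group $HFK^-(M,K)$.) Spano verified it for Euler characteristics in $S^3$. The hat version follows from the equivalence of sutured ECH and sutured Floer homology \cite{CGH2}, which we use.

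\begin{rmk}
Our isomorphisms are not claimed to be canonical, and we do not treat integer coefficients. Theorem~\ref{knot} does not compare Maslov gradings. It does not settle Spano's conjecture for links, or Brown's conjecture~\cite{Br} that the bifiltered complexes are homotopy equivalent.
\end{rmk}

From \cite{CGH1} we take the Morse-Bott foundations, the decomposition of $M$, the filtration by winding around $K$, and the ECH of the solid torus. The linking hypothesis is used there to control a series which maps the relative complex into the complex of $M$. We pass to a limit on the chain level and use instead a projection in the opposite direction. The proof of Theorem~\ref{knot} rests on an exact triangle for sutures of any integer slope, and uses Theorem~\ref{main} for a two-component link with positive boundary. The triangle is modeled on Hedden's formula for the core of a large surgery~\cite{He} and on Brown's analog in ECH for fibered knots~\cite{Br}. The idea of recovering $HFK^\pm$ from sutures of large slope is due to Etnyre, Vela-Vick and Zarev~\cite{EVZ}.

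\medskip\noindent{\em Organization of the paper.} Section~\ref{sec:review} recalls Morse-Bott theory and defines the relative groups. Section~\ref{sec:limits} constructs the limit complex. The contact forms are built in Section~\ref{sec:forms} and their holomorphic curves are studied in Section~\ref{sec:curves}. Theorem~\ref{main} is proved in Section~\ref{sec:main}. Section~\ref{sec:Z} contains a computation on $T^2\times[0,1]$, which is used in Section~\ref{sec:knot} to prove Theorem~\ref{knot}.

\section{Review of ECH for manifolds with torus boundary}\label{sec:review}

\subsection{Conventions}

We follow the terminology of \cite{CGH1}. Orbit sets are written as monomials, in which the square of a hyperbolic orbit is zero, and $\RR[o_1,\dots,o_m]$ is the span of the monomials in the orbits $o_1,\dots,o_m$. The operator $1/o$ lowers the exponent of $o$ by one and kills the monomials without $o$. We write $o'/o$ for $1/o$ followed by multiplication by $o'$. A connected holomorphic curve is {\em nontrivial} if it does not cover a trivial cylinder.

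\begin{lemma}\label{weights}
Suppose the basis elements of a complex have weights in a well-ordered set, and the differential does not increase weights. If the weight-preserving part of the differential is acyclic, then so is the complex. A chain map between such complexes which does not increase weights is a quasi-isomorphism if its weight-preserving part is.
\end{lemma}

\begin{proof}
The top-weight part of a nonzero cycle is a boundary for the weight-preserving differential. Hence the cycle is homologous to zero or to a cycle of smaller weight, and this process terminates. For the second statement apply the first to the mapping cone.
\end{proof}

\subsection{Morse-Bott theory}

The following normal form is an instance of classical averaging.

\begin{lemma}\label{normal}
A Morse-Bott boundary torus $T$ has a collar with coordinates $(\vartheta,t,y)\in(\R/\Z)^2\times(-\varepsilon,0]$ in which $\alpha$ agrees, to infinite order along $T$, with
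\begin{equation}\label{model}
f(y)\,dt+(b+y)\,d\vartheta,\qquad f(0)=a>0,\quad f'(0)=0,\quad f''(0)\neq0.
\end{equation}
Up to orientation, the $\vartheta$-circle can be chosen in any homology class which meets the orbits once.
\end{lemma}

\begin{proof}
Extend $\alpha$ across $T$. The form $\alpha|_T$ is closed, so all orbits on $T$ have the same action $a$, and we can write $\alpha|_T=a\,dt+b\,d\vartheta$ with $\vartheta$ constant on the orbits. Extend $t$ to a neighborhood. By the parametric Darboux-Weinstein theorem we can choose $(\vartheta,y)$ so that $T=\{y=0\}$ and $d\alpha$ restricts to $dy\wedge d\vartheta$ on the levels of $t$. Then
$$\alpha=F\,dt+(b+y)\,d\vartheta+d\varphi,\qquad F=a+\kappa(\vartheta,t)y^2+O(y^3),\qquad\varphi|_T=0.$$
Moser's argument removes any term $d\varphi$ with $\bdry_t\varphi|_T=0$, by an isotopy which preserves $T$. We may therefore simplify the Hamiltonian $F$ by the following exact symplectic changes of $(\vartheta,y)$.

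For $m\geq2$, the change generated by $y^m\chi(\vartheta,t)$ adds $\pm y^m\bdry_t\chi+O(y^{m+1})$ to $F$, so it can remove the $t$-dependence at order $m$. After doing this for $m=2$, the function $\kappa(\vartheta)$ is nowhere zero by the Morse-Bott condition, and the cotangent lift of a diffeomorphism of the $\vartheta$-circle makes it constant. For $m\geq3$, the change generated by $y^{m-1}\chi(\vartheta)$ adds $\pm2\kappa y^m\chi'+O(y^{m+1})$, so it can remove the $\vartheta$-dependence at order $m$. These changes converge as formal power series in $y$, and Borel's lemma gives the coordinates.
\end{proof}

The torus is {\em negative} if $f''(0)>0$ and {\em positive} if $f''(0)<0$. Changing the $\vartheta$-circle changes $b$ by an arbitrary multiple of $a$. As in \cite[Section~4.2]{CGH1}, almost complex structures are Morse-Bott regular and agree along the tori with the $T^2$-invariant model.

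\begin{rmk}\label{existence}
Near the boundary of a standard neighborhood of a transverse link, the contact structure is $\ker(f(y)dt+g(y)d\vartheta)$ with $f>0$. Multiplying the form by a function of $y$ gives $f$ a nondegenerate critical point of either type. A perturbation in the interior, as in \cite[Lemma~8.1.1]{CGH1}, then gives an admissible form on the exterior.
\end{rmk}

On each Morse-Bott family we choose a generic perfect Morse function, which selects an elliptic orbit $e$ and a hyperbolic orbit $h$. The next statement collects what we need from Proposition~4.1.2, Theorem~4.4.3 and Lemmas~4.4.4, 4.4.5, 5.3.2 and 7.1.2 of \cite{CGH1}, combined as in Section~9.5 there. See also \cite{Ya} for the gluing. In the sutured case the curves stay away from the boundary by \cite[Lemma~10.1.1]{CGH1}.

\begin{thm}[\cite{CGH1}]\label{MB}
Let $\lambda$ be a contact form on a closed or sutured manifold whose orbits of action at most $L$ are nondegenerate or lie on Morse-Bott tori, where $L$ is not the action of an orbit set. There are arbitrarily small nondegenerate perturbations of $\lambda$ whose ECH generators of action less than $L$ are formed from the nondegenerate orbits and the orbits $e,h$ of the tori. Any two such generators $\gamma,\gamma'$ satisfy the following.
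\begin{enumerate}
\item If $\langle\bdry\gamma,\gamma'\rangle$ or $\langle U\gamma,\gamma'\rangle$ is nonzero, there is a Morse-Bott building from $\gamma$ to $\gamma'$.
\item Suppose that in all such buildings the nontrivial components avoid the tori. Then these components have only positive ends at positive tori and only negative ends at negative tori. The ECH index of a building is at least the sum of the indices of its nontrivial components, completed by gradient trajectories, and a $d$-fold cover contributes at least $d$. The coefficient $\langle\bdry\gamma,\gamma'\rangle$ counts the index one buildings which consist of one completed component and trivial cylinders.
\end{enumerate}
\end{thm}

The two gradient trajectories between $e$ and $h$ cancel and have been omitted from (2). The final perturbation, which makes the long orbits nondegenerate, is taken so small that the counts below action $L$ are unchanged.

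\subsection{The relative groups}\label{sub:relative}

Let $\alpha$ be admissible. Let $I^+$ and $I^-$ be the sets of indices of the positive and negative tori. The complex $ECC(N,\alpha)$ is generated by the orbit sets formed from the interior orbits and the $e_i,h_i$. Its differential $\bdry_N$ is the count in Theorem~\ref{MB}(2), performed in $\R\times N$. The orbit sets in the interior alone give the complex $ECC(int(N),\alpha)$.

Adding a trivial cylinder over $e_i$ or $h_i$ does not change the ECH index. Indeed, in the trivialization given by $T_i$, the cylinder has zero Chern class and zero intersection pairing with curves in $\R\times N$, and the Conley-Zehnder term is linear in the multiplicities. Hence, as in \cite[Lemma~7.3.1]{CGH1}, $\bdry_N$ commutes with multiplication by $e_i$ and $h_i$ for $i\in I^-$, and with $1/e_i$ and $1/h_i$ for $i\in I^+$.

\begin{defn}
The complex $ECC(N,\bdry N,\alpha)$ is obtained from $ECC(N,\alpha)$, with the differential $\bdry_N+\sum_{i\in I^+}1/h_i$, by setting $e_i=1$ and $h_i=0$ for all $i\in I^-$. For $i\in I^+$ let $U_i=1/e_i$. For $i\in I^-$ let $U_i\gamma$ be the result of the same substitution in $(\bdry_N\gamma)/h_i$. The group $\widehat{ECH}(N,\bdry N,\alpha)$ is the homology of the cone of $U_1$.
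\end{defn}

These groups split over $H_1(M)$, which is $H_1(N)$ modulo the boundary orbits. If $\bdry N$ is connected and negative, they are the groups of \cite[Remark~7.3.3]{CGH1}. In that case the substitution $e=h=0$ in $\bdry_N\gamma$ and $(\bdry_N\gamma)/h$ gives the differential and the map $U$ on $ECC(int(N),\alpha)$. This is the module structure in Theorem~\ref{knot}(2).

\section{Continuation maps and limits}\label{sec:limits}

\subsection{Continuation maps}

Let $Y$ be a connected closed or sutured $3$-manifold. The following is contained in \cite{HT,Ta} and \cite[Lemma~3.1.7]{CGH1} in the closed case, and in \cite{KS} and the proof of \cite[Theorem~10.2.2]{CGH1} in the sutured case.

\begin{thm}\label{continuation}
Let $\lambda$ and $\lambda'=g\lambda$ be nondegenerate contact forms on $Y$, with $\frac12<g<2$ and $g=1$ near $\bdry Y$. There are maps
$$ECH^L(Y,\lambda)\to ECH^{2L}(Y,\lambda'),\qquad ECH^L(Y,\lambda')\to ECH^{2L}(Y,\lambda),$$
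which are compatible with increasing $L$ and whose compositions are induced by inclusion. They preserve the splitting over $H_1(Y)$. If $Y$ is closed, the resulting isomorphism of total groups preserves $U$ and $[\varnothing]$.
\end{thm}

\subsection{The limit complex}

\begin{defn}
A sequence $\lambda_k$ of contact forms on $Y$ is {\em tame} if:
\begin{enumerate}
\item it converges in $C^1$ to a contact form $\lambda_\infty$ and is constant near $\bdry Y$;
\item the $\lambda_k$ share a collection of nondegenerate simple orbits and finitely many Morse-Bott tori, called {\em persistent}, and the least action of any other simple orbit of $\lambda_k$ tends to infinity;
\item the ratio of the $\lambda_k$-action to the $\lambda_\infty$-action tends to $1$ uniformly on the persistent orbits, and only finitely many of the nondegenerate ones lie below any given action.
\end{enumerate}
\end{defn}

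Let $C(Y)$ be spanned by the orbit sets formed from the persistent nondegenerate orbits and the orbits $e,h$ of the persistent tori. Choose $L_k\to\infty$ slowly, and perturbations $\lambda'_k$ of $\lambda_k$ as in Theorem~\ref{MB} with $L=L_k$, so that $\lambda'_k\to\lambda_\infty$. There are countably many pairs of generators and $\F$ is finite. After passing to a subsequence, each coefficient $\langle\bdry\gamma,\gamma'\rangle$ for $\lambda'_k$ is therefore eventually constant. These values define a differential on $C(Y)$. If $Y$ is closed we do the same for the $U$-maps of finitely many base points.

For generic $L$, the subcomplex $C^L(Y)$ of $\lambda_\infty$-action less than $L$ equals $ECC^L(Y,\lambda'_k)$ for all large $k$. In particular $\bdry^2=0$.

\begin{prop}\label{limit}
There is an isomorphism $H_*(C(Y))\simeq ECH(Y)$ which preserves the splitting over $H_1(Y)$. If $Y$ is closed, it preserves $[\varnothing]$ and takes each of the $U$-maps to $U$.
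\end{prop}

\begin{proof}
Fix $\lambda=\lambda'_{k_0}$ with $k_0$ large. Apply Gray's theorem to the segment from $\lambda$ to $\lambda'_k$. By $C^1$-convergence, for $k\geq k_0$ the form $\lambda_k'$ is isotopic to $g_k\lambda$, with $g_k$ as in Theorem~\ref{continuation}.

Choose generic $\Lambda_0,\Lambda_1,\dots>0$ with $\Lambda_{i+1}>2\Lambda_i$. Put $P_i=H_*(C^{\Lambda_{2i}}(Y))$ and $Q_i=ECH^{\Lambda_{2i+1}}(Y,\lambda)$. For each $m$, Theorem~\ref{continuation} with $k$ large gives a sequence of maps
$$P_0\to Q_0\to P_1\to\dots\to P_m\to Q_m$$
with the following properties. The maps preserve the splitting. The composition of two consecutive maps is induced by inclusion. If $Y$ is closed, each composition $P_i\to Q_i\to ECH(Y,\lambda)$ preserves $[\varnothing]$ and the $U$-maps.

The groups $P_i$ and $Q_i$ are finite. So there are finitely many such sequences of each length, and a truncation of one is another. By K\"onig's lemma there is an infinite sequence with these properties. It induces mutually inverse maps between $\varinjlim P_i=H_*(C(Y))$ and $\varinjlim Q_i=ECH(Y,\lambda)$.
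\end{proof}

\section{Construction of the contact forms}\label{sec:forms}

All our manifolds are assembled from pieces glued along Morse-Bott tori. By Lemma~\ref{normal}, it suffices to match the jets of the models~\eqref{model}.

\subsection{The solid torus}

Take a positive model~\eqref{model} with $b>0$. Continue $(f(y),b+y)$, for $y\geq0$, to a convex arc $(f,g)$ which turns left and ends on the positive $g$-axis, as in \cite[Example~6.2.4]{CGH1}. Then $f\,dt+g\,d\vartheta$ is a contact form on a solid torus $V$ whose boundary orbits are meridians. Make it nondegenerate in the interior by \cite[Lemma~8.1.1]{CGH1}, and call the boundary orbits $e',h'$.

\begin{thm}[\cite{CGH1}]\label{solid}\mbox{}
\begin{enumerate}
\item The orbits in $int(V)$ meet the meridian disk positively, and $ECH(int(V))\simeq\F$ is generated by $\varnothing$.
\item $\R\times int(V)$ is foliated by regular holomorphic planes, with one $\R$-family asymptotic to each orbit of $\bdry V$. Every nontrivial curve in $\R\times V$ with no end in $int(V)$ covers a leaf. On $\RR[e',h']$ the differential is $1/h'$, and the $U$-map with base point in $\R\times int(V)$ is $1/e'$.
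\end{enumerate}
\end{thm}

These are Theorem~8.1.2(1), Proposition~8.4.5, Lemma~8.4.8, and the count inside $V$ in the proof of Lemma~9.9.3 of \cite{CGH1}. The germ of $f$ is taken there to be $a-y^2$. The proofs use only that $\bdry V$ is a positive Morse-Bott torus and that the Reeb slope increases monotonically to the meridional slope.

\subsection{Circle-invariant pieces}\label{sub:invariant}

Let $P$ be a surface with a function $F$ and a $1$-form $\beta$ such that $d\beta>0$. The form $F\,dt+\beta$ on $S^1\times P$ is contact when $F\,d\beta+\beta\wedge dF>0$. Its Reeb vector field is parallel to $\bdry_t+X_F$, where $X_F$ is the Hamiltonian vector field. So a simple orbit is either the fiber over a critical point, or lies over a closed regular level curve. In both constructions below such curves are noncontractible and lie in a region where $dF_k\to0$. Hence the actions of the orbits over them tend to infinity.

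\subsubsection*{The connecting piece}
Take $\nu\in\{1,2\}$ negative models~\eqref{model}, with data $(f_i,b_i)$ and the same $a$. Let $P_\nu$ be a planar surface with $\nu$ inner boundary circles and one outer circle. Given $b'>\sum b_i$, choose $\beta$ equal to $(b_i+y)d\vartheta$ near the inner circles, where $y\geq0$, and to $(b'+y)d\vartheta$ near the outer circle, where $y\leq0$.

Fix $c_k\nearrow1$. Let $\beta_k\to\beta$ be equal to $c_k\beta$ near the inner circles and to $\beta$ near the outer one. Let $F_k\to a$ in $C^1$ be functions which have the jet of $c_kf_i$ on the inner circles and equal $a-y^2$ near the outer one. We require that $F_k$ has no interior critical point if $\nu=1$, and only a fixed saddle $\sigma$ if $\nu=2$. To obtain $F_k$, rescale a fixed Morse function to have range $[c_ka,a]$ and modify it in thin collars.

The form $F_k\,dt+\beta_k$ on $S^1\times P_\nu$ glues to $c_k$ times the given forms. Its outer boundary is a positive torus, with orbits $e',h'$. For $\nu=1$ this is the ``no man's land'' of \cite{CGH1}.

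\subsubsection*{The cap}
Take a positive model~\eqref{model} with $b>0$. In the plane with coordinates $x=(x_1,x_2)$, let $B\subset int(B')$ be disks centered at $0$, with $B$ of area $b$. Let $\beta$ be $x_1dx_2$ plus an exact form supported in $int(B')$, so that $\beta=(b+y)d\vartheta$ near $\bdry B$.

Let $\rho(|x|)$ be nondecreasing, zero exactly on $B'$, and equal to a constant $\rho_0>0$ far away. Put $F_\infty=a+\rho x_1$. Then $\bdry_{x_1}F_\infty>0$ outside $B'$. The contact condition reads $a-\rho'x_1^3/|x|>0$, and holds if $\rho$ is $C^1$-small. Let $P$ be a large square with $int(B)$ removed. Near the boundary of the square,
$$F_\infty\,dt+\beta=(a+\rho_0x_1)\,dt'-(a/\rho_0)\,dx_2,\qquad t'=t+x_2/\rho_0.$$
If the square is so large that $a+\rho_0x_1$ changes sign on it, this is a sutured boundary in the sense of \cite{CGHH}, with two sutures parallel to the fiber.

Let $G$ be the height function of a hill on a slope, with top $\bdry B$. That is, $G$ vanishes on $\bdry B$ and decreases away from it, equals $x_1$ plus a constant outside a compact subset of $int(B')$, and has a single critical point. This point is a saddle $\varsigma$, whose separatrix loop surrounds $B$ inside $B'$. Put $F_k=F_\infty+\delta_k\chi G$, where $\delta_k\searrow0$ and $\chi$ is a cutoff function equal to $1$ near $B'$. Modify $F_k$ in a thin collar of $\bdry B$ so that it has the jet of $f$, keeping $F_k\to F_\infty$ in $C^1$.

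For large $k$ we have $\bdry_{x_1}F_k>0$ outside $B'$. So $\varsigma$ is the only interior critical point, and the closed regular level curves lie inside its loop. We call $S^1\times P$, with the forms $F_k\,dt+\beta$, the {\em cap}.

\subsection{The thickened torus}\label{sub:Z}

Let $\mu$ and $\ell$ be the classes of the $t$-circle and the $\vartheta$-circle. Let $n\in\Z$, put $\ell_n=\ell+n\mu$, and assume $b'+na>0$. Continue $(a-y^2,b'+y)$ to a short arc $(f,g)$ of positive curvature whose tangent turns from $(0,1)$ to $(-1,n)$. Then $fg'-f'g>0$, so $f\,dt+g\,d\vartheta$ is a contact form on $Z=Z_n=T^2\times[0,1]$. Its Reeb direction $-f'\bdry_\vartheta+g'\bdry_t$ turns from $\mu$ to $\ell_n$. Both boundary tori are positive. Their orbits are $e',h'$ in the class $\mu$, and $e'',h''$ in the class $\ell_n$.

We write $(p,q)$ for the class $p\mu+q\ell_n$. Perturb the torus of orbits of class $(1,1)$ into two orbits $e_{11}$ and $h_{11}$. Then make the interior nondegenerate by a much smaller perturbation which is flat along $\bdry Z$ and keeps the Reeb direction in the open cone spanned by $\mu$ and $\ell_n$. Every interior orbit now has $p,q\geq1$, and $e_{11},h_{11}$ are the only ones of class $(1,1)$.

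\subsection{Assembling the pieces}\label{sub:list}

We use four manifolds. Each has a tame sequence of contact forms, in which $N$ or $N_i$ carries $c_k$ times its given form, and a function $\eta\geq0$ on the generators.
\begin{enumerate}
\item[(a)] $M$ is obtained from $N$ by attaching $S^1\times P_1$ to each negative torus, and then solid tori $V_1,\dots,V_r$. For $i\in I^+$ the form on $V_i$ is also multiplied by $c_k$. We put $\eta=\sum\eta_i$, where $\eta_i$ is the intersection number with the meridian disk of $V_i$.
\item[(b)] $\widehat Z$ is $Z$ with a cap on each end, and $\eta=0$.
\end{enumerate}
Next let $N_1,\dots,N_\nu$, with $\nu\in\{1,2\}$, be as in Theorem~\ref{knot}. Rescale the forms so that the boundary orbits have the same action, and take Seifert longitudes as $\vartheta$-circles. Put $N_+=N_1\cup\dots\cup N_\nu\cup(S^1\times P_\nu)$.
\begin{enumerate}
\item[(c)] $Y_\mu$ is $N_+$ with a cap, and $\eta=0$.
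\item[(d)] $Y_n$ is $N_+\cup Z_n$ with a cap, where $b'$ is large. We put $\eta(\gamma)=q$ if the part of $\gamma$ in $Z_n$ and the cap has class $(p,q)$.
\end{enumerate}
The almost complex structures are $t$-invariant on the connecting pieces and caps. On the other pieces they are generic and independent of $k$ on the contact planes. Rescaling a piece by $c_k$ does not change its complex.

\section{Constraints on holomorphic curves}\label{sec:curves}

\subsection{Linking with the orbits of a torus}

The next lemma plays the role of \cite[Lemmas~9.4.1 and 9.5.1]{CGH1}. Its proof applies the argument behind Hutchings' knot filtration~\cite{Hu} to all the orbits of a torus. Note that it is these orbits, and not $K$, which are required to bound.

\begin{lemma}\label{linking}
Let $T\subset Y$ be a separating Morse-Bott torus and $W$ one of its sides. Let $S\subset W$ be a properly embedded oriented surface, bounded by one orbit of $T$ and possibly by curves in $\bdry Y$. Let $\eta_S(\gamma)$ be the intersection number of $S$ with the part of $\gamma$ in $W$. If there is a Morse-Bott building from $\gamma$ to $\gamma'$, then $\eta_S(\gamma)\geq\eta_S(\gamma')$. If equality holds, no nontrivial component of the building meets $\R\times T$.
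\end{lemma}

\begin{proof}
Let $u$ be a nontrivial component and $m\subset T$ an orbit at which $u$ has no end. Slide $S$ so that it meets $T$ in $m$. Intersecting $u$ with $\R\times S$ shows that $u\cdot(\R\times m)$ is the value of $\eta_S$ on the positive ends of $u$ minus its value on the negative ends. These numbers are nonnegative by positivity of intersections. Their sum over all components is $\eta_S(\gamma)-\eta_S(\gamma')$.

In the case of equality, $u$ misses $\R\times m$ for all but finitely many $m$. An intersection with one of the remaining cylinders would be isolated and positive, so it would persist for nearby $m$. Hence there is none.
\end{proof}

\subsection{Curves in the circle-invariant pieces}

\begin{lemma}\label{invariant}
Consider the curves in a connecting piece or a cap whose ends are at persistent orbits. The simple ones are regular, and the differentials which count them are
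\begin{align*}
&h_1/e'+e_1/h'&&\text{on }S^1\times P_1,\\
&(h_1+h_2)/e'+e_1/h'+(e_1+e_2)/\sigma&&\text{on }S^1\times P_2,\\
&\varsigma/e&&\text{on a cap whose torus has orbits }e,h.
\end{align*}
\end{lemma}

\begin{proof}
We argue as in \cite[Lemmas~8.4.6--8.4.8]{CGH1}. The commuting vector fields $\bdry_t$ and $J\bdry_t$ define a holomorphic foliation. If $\lambda=F\,dt+\beta$, then $-dF(J\bdry_t)=d\lambda(\bdry_t,J\bdry_t)$, which is positive wherever $dF\neq0$. So $J\bdry_t$ projects to a downward gradient-like vector field on $P$. Over each of its flow lines lies one $\R$-family of leaves.

Let $u$ be a nontrivial curve in the interior of the piece. Let $l$ be a flow line whose closure contains neither a saddle nor a point over which $u$ has an end. Then $u$ meets $\R\times S^1\times l$ in a compact set. The set of leaves over $l$ which meet $u$ is thus a compact subset of $\R$. It is open by positivity of intersections, so it is empty. Hence $u$ projects into the closure of finitely many flow lines. An open part of $u$ then lies in a hypersurface $\R\times S^1\times l'$, whose only complex tangent lines are those of the leaves. By unique continuation, $u$ covers a leaf.

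A leaf which joins two persistent orbits is a cylinder with at least one end on a torus. With that end unconstrained, it has positive Fredholm index and at most one even puncture. It is therefore regular by automatic transversality (\cite{We}, \cite[Theorem~8.4.2]{CGH1}). Multiple covers have ECH index at least two. So the differential counts rigid flow lines, where the ends at elliptic orbits are free to move in their circles and the ends at hyperbolic orbits are fixed.

In $P_\nu$, one flow line arrives at each $h_i$. One leaves $h'$, and we choose $h'$ so that it ends on the first inner circle. The saddle $\sigma$ sends one flow line to each inner circle. It receives two from the outer circle, and these cancel. In the cap, exactly one flow line joins $\bdry B$ to $\varsigma$, and the other three separatrices leave the square.
\end{proof}

A curve which misses the interiors of the generic pieces lies in a single invariant piece, by Lemma~\ref{linking}. Thus our almost complex structures can be taken to be Morse-Bott regular.

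\subsection{The filtration}

\begin{prop}\label{split}
Let $Y$ be one of the manifolds of Section~\ref{sub:list}. The differential of $C(Y)$, and the $U$-maps if $Y=M$, do not increase $\eta$. The $\eta$-preserving part of the differential is the sum of the differentials of the pieces.
\end{prop}

\begin{proof}
We apply Lemma~\ref{linking} to each torus along which pieces are glued. For the torus of a cap, let $S$ be the union of the fibers over an arc which crosses the cap; then $\eta_S=0$. In $M$, let $S$ be a meridian disk of $V_i$; then $\eta_S=\eta_i$. For $\bdry N_+\subset Y_n$, let $S$ be an annulus of slope $\mu$ which crosses $Z_n$ and the cap; then $\eta_S=\eta$. For an inner torus of a connecting piece, extend the surface used for the outer torus by the fibers over an arc. This does not change $\eta_S$ on persistent orbits.

The first claim now follows from Theorem~\ref{MB}(1). If $\eta(\gamma)=\eta(\gamma')$, then every $\eta_S$ is preserved, so each nontrivial component of a building from $\gamma$ to $\gamma'$ lies in a single piece. Theorem~\ref{MB}(2) gives the second claim, since trivial cylinders outside that piece do not affect the index.
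\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{The lowest filtration level}

Let $C_0\subset C(M)$ be the subcomplex where $\eta=0$. It is preserved by the $U$-maps. By Theorem~\ref{solid}(1),
$$C_0=ECC(N,\alpha)\otimes\textstyle\bigotimes_{i\in I^-}\RR[e_i',h_i']$$
as a vector space. For $i\in I^+$ we also write $e'_i,h'_i$ for $e_i,h_i$.

\begin{lemma}\label{lowest}
The inclusion $C_0\subset C(M)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Fix $k$, and let $w(\gamma)$ be the $\lambda_k$-action of the part of $\gamma$ outside $\bigcup int(V_i)$. The values of $(\eta,w)$ are well-ordered lexicographically. Consider the terms of the differential which preserve $\eta$. Those coming from $N$ and from the connecting pieces decrease $w$. So do those coming from curves in $V_i$ with an end on $\bdry V_i$, because such ends are positive. What remains is the differential of $\bigotimes_iECC(int(V_i))$, tensored with the identity. By Theorem~\ref{solid}(1), it is acyclic where $\eta>0$. Hence $C(M)/C_0$ is acyclic by Lemma~\ref{weights}.
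\end{proof}

For $\epsilon\in\F$ define a differential on the vector space $C_0$ by
$$d_\epsilon=\bdry_N+\sum_{i\in I^-}\big(h_i/e'_i+(e_i+\epsilon)/h'_i\big)+\epsilon\sum_{i\in I^+}1/h_i.$$
By Proposition~\ref{split}, Lemma~\ref{invariant} and Theorem~\ref{solid}(2), the differential of $C(M)$ restricts to $d_1$. The differential $d_0$ will be used in Section~\ref{sec:knot}.

Take a generic base point in $\R\times int(V_i)$. In a building between generators of $C_0$, the component through this point lies in $V_i$ and covers a plane of the foliation. Completed to $e_i'$, this plane has index two. By Theorem~\ref{MB}(2), an index two building has no other nontrivial component. So the count takes place in $V_i$, and this $U$-map is $1/e_i'$ on $C_0$.

\subsection{Cancelling the boundary orbits}

Let $\pi_\epsilon$ be the substitution
$$e_i=\epsilon,\qquad h_i=e_i'=h'_i=0\qquad(i\in I^-).$$
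Its target is $ECC(N,\bdry N,\alpha)$ if $\epsilon=1$. If $\epsilon=0$ we assume that $\bdry N$ is connected and negative, and the target is $ECC(int(N),\alpha)$.

\begin{lemma}\label{cancel}
The map $\pi_\epsilon$ is a quasi-isomorphism from $(C_0,d_\epsilon)$ to its target, and $\pi_\epsilon\circ(1/e_i')$ is homotopic to $U_i\circ\pi_\epsilon$.
\end{lemma}

\begin{proof}
The substitution kills $h_i$ and $e_i+\epsilon$ for $i\in I^-$, and $\bdry_N$ is linear in the substituted variables. So $\pi_\epsilon$ is a chain map.

Weight a generator by the $\alpha$-action of its part in $int(N)\cup\bigcup_{i\in I^+}T_i$. Both $\bdry_N$ and the operators $1/h_i$, $i\in I^+$, strictly decrease the weight. The weight-preserving part of $d_\epsilon$ is the differential of the tensor product, over $i\in I^-$, of the complexes
$$\big(\RR[e'_i,h_i],\ h_i/e'_i\big)\quad\text{and}\quad\big(\RR[e_i,h'_i],\ (e_i+\epsilon)/h'_i\big).$$
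Each of these has homology $\F$, generated by $1$. Hence $\pi_\epsilon$ is a quasi-isomorphism by Lemma~\ref{weights}.

For $i\in I^+$ the two maps in the second statement are equal. For $i\in I^-$, put $H=\pi_\epsilon\circ(1/h_i)$, and write a chain as $z=z_0+h_iz_1$ with $z_0,z_1$ free of $h_i$. Let $\bdry$ be the differential of the target. Then
$$Hd_\epsilon(h_iz_1)=\pi_\epsilon d_\epsilon z_1=\bdry Hz,\qquad Hd_\epsilon z_0=U_i\pi_\epsilon z+\pi_\epsilon(z/e_i').$$
So $H$ is the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{cancel} and~\ref{lowest} and Proposition~\ref{limit} give isomorphisms
$$ECH(N,\bdry N,\alpha)\stackrel{\sim}\longleftarrow H_*(C_0)\stackrel\sim\longrightarrow H_*(C(M))\simeq ECH(M,\xi).$$
Each preserves $[\varnothing]$ and the splitting over $H_1(M)$, and together they take $U_i$ to $U$. This proves (1). Over a field, the homology of the cone of $U$ is the sum of the kernel and the cokernel of $U$ on homology. So (2) follows from (1).
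\end{proof}

\section{ECH of the thickened torus}\label{sec:Z}

\subsection{Sutured ECH}

We now use the following theorem, which was conjectured in \cite{CGHH}.

\begin{thm}[\cite{CGH2}]\label{sutured}
If $(Y,\Gamma,\xi)$ is a sutured contact manifold and $A\in H_1(Y)$, then
$$ECH(Y,\Gamma,\xi,A)\simeq SFH(-Y,-\Gamma,\mathfrak s_\xi+PD(A)).$$
\end{thm}

For a link exterior with two meridional sutures on each boundary component, $SFH$ is the hat version of link Floer homology \cite{Ju}. In particular, $\widehat Z$ is the exterior of the Hopf link, so $ECH(\widehat Z)$ has dimension four.

\subsection{The computation}

Let $D\subset ECC(Z)$ be the kernel of $1/e''$, and let $\widehat D\subset D$ be the kernel of $1/e'$. Write $D(p,q)$ and $\widehat D(p,q)$ for the summands of class $(p,q)$. We have $\bigoplus_pD(p,0)=\RR[e',h']$ and $D(0,1)=\F h''$, with zero differential.

\begin{prop}\label{Z}
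If $q\geq1$ and $(p,q)\neq(0,1)$, then $(D(p,q),\bdry_Z)$ is acyclic.
\end{prop}

This agrees with the combinatorial description of toric ECH in \cite{HS}. We deduce it from Theorem~\ref{main}, which spares us any count of curves in $Z$.

\begin{proof}
{\em Step 1.} By Proposition~\ref{split} and Lemma~\ref{invariant}, $C(\widehat Z)$ is the iterated cone of $1/e'$ and $1/e''$ on $ECC(Z)$. The cone of a surjection is quasi-isomorphic to its kernel. So $H_*(\widehat D)\simeq ECH(\widehat Z)$ has dimension four. The summands of $\widehat D$ of classes $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ have dimensions $1$, $1$, $1$ and $3$. These are odd, so each of the four has one-dimensional homology, and all other summands are acyclic.

Now use the exact sequences
\begin{equation}\label{ses}
0\to\widehat D(p,q)\to D(p,q)\xrightarrow{1/e'}D(p-1,q)\to0.
\end{equation}
By induction on $p$, $D(p,q)$ is acyclic for $q\geq2$, and $D(p,1)$ is quasi-isomorphic to $D(1,1)$ for $p\geq1$. It remains to treat $D(1,1)$, which has basis $e'h''$, $h'h''$, $e_{11}$, $h_{11}$.

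{\em Step 2.} Filling $Z$ along its boundary orbits gives $S^3$. The complex $ECC(Z,\bdry Z)$ is $ECC(Z)$ with the differential $\bdry_Z+1/h'+1/h''$. Since both tori are positive, it equals $C_0$, and so it is graded by the ECH index in $S^3$ relative to $\varnothing$. From the differential we see that $h''$ has degree $1$ and $h'h''$ has degree $2$. The $U$-map $1/e'$ has degree $-2$.

In the trivialization given by $\bdry_y$, a surface in $Z$ from $h'h''$ to an orbit of class $(1,1)$ has relative Chern class $0$ and relative self-intersection $1$ (cf.\ \cite{HS}). The Conley-Zehnder indices of $e_{11}$ and $h_{11}$ are $1$ and $0$, so their degrees are $2$ and $1$. Thus the homology of $\widehat D(1,1)$ lies in degree $2$, where $\widehat D(1,1)$ has no nonzero boundaries. It therefore suffices to prove that $\bdry_Z(e'h'')\neq0$.

{\em Step 3.} The map $1/e''$ is surjective and is one of the maps $U_i$ of Theorem~\ref{main}. So the homology of $(D,\bdry_Z+1/h'+1/h'')$ is $\widehat{ECH}(S^3)\simeq\F$. Filter this complex by $q$. The graded pieces are $D_q=\bigoplus_pD(p,q)$, with the differential $d=\bdry_Z+1/h'$. The piece $D_0=\RR[e',h']$ is acyclic. So is $D_q$ for $q\geq2$, by Step 1 and Lemma~\ref{weights} with weight $p$. Hence $E=H_*(D_1,d)$ has dimension one.

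The map $1/e'$ vanishes on $E$ for degree reasons. With $\widehat D_1=\bigoplus_p\widehat D(p,1)$, the sequences~\eqref{ses} give
$$0\to E\stackrel{\delta}\longrightarrow H_*(\widehat D_1,d)\to E\to0,$$
where the connecting map $\delta$ has degree $1$. The middle group has dimension two. By Step 1, filtering by $p$, it is therefore generated by $[h'']$ in degree $1$ and by one class in degree $2$. It follows that $E$ is generated by $[h'']$, and that
$$0\neq\delta[h'']=[d(e'h'')]=[\bdry_Z(e'h'')].\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{knot}}\label{sec:knot}

\subsection{An exact triangle}

Let $N_+$ be as in Section~\ref{sub:list}. It is the exterior of a null-homologous knot $K\subset M$. Here $(M,K)$ is $(M_1,K_1)$ if $\nu=1$, and $(M_1\#M_2,K_1\#K_2)$ if $\nu=2$. The classes $\mu$ and $\ell$ on $\bdry N_+$ are the meridian and the Seifert longitude. From now on, {\em degree} means linking number with $K$.

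Let $C_+$ be generated by the persistent orbit sets in $N_+$, with differential the sum of the $\bdry_{N_i}$ and the differential of Lemma~\ref{invariant}. Let $C_-\subset C_+$ be the subcomplex of orbit sets containing neither $e'$ nor $h'$. These complexes do not depend on $b'$.

\begin{prop}\label{triangle}
For all integers $n$ and $j$ there is an exact triangle
$$H(C_+)_j\to ECH(Y_n)_j\to H(C_-)_{j-n}\to H(C_+)_j.$$
\end{prop}

\begin{proof}
Filter $C(Y_n)$ by $\eta$. By Proposition~\ref{split} and Lemma~\ref{invariant}, the associated graded complex is the cone of the surjection $1/e''$. Its summand with $\eta=q$ is therefore quasi-isomorphic to $C_-\otimes\bigoplus_pD(p,q)$, whose differential is the sum of $\bdry_Z$ and the differential of $N_+$. For $q=0$ this is $C_+$.

Weight a generator by $(p,w)$, ordered lexicographically, where $w$ is the $\lambda_k$-action of its factor in $C_-$ for a fixed $k$. A curve in $N_+$ with an end on $\bdry N_+$ decreases $p$, since that end is positive. Any other nontrivial curve in $N_+$ preserves $p$ and decreases $w$. So the weight-preserving differential is $\bdry_Z$. By Proposition~\ref{Z} and Lemma~\ref{weights}, the summands with $q\geq2$ are acyclic, and the summand with $q=1$ is quasi-isomorphic to its subcomplex $C_-\cdot h''$.

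Hence the subcomplex $\{\eta\leq1\}$ computes $H_*(C(Y_n))\simeq ECH(Y_n)$. Its two filtration levels give the triangle, because $h''$ has degree $n$.
\end{proof}

\subsection{Graded dimensions}

Let $A$ be a nonzero graded vector space which is bounded below and finite-dimensional in each degree. We write $\mathcal P(A)$ for its Poincar\'e series, shifted so that the lowest nonzero term has degree $0$. Let $K_n$ be the core of the surgery $M_n(K)$. We need the following consequence of the large surgery formula for $K_n$, proved in \cite[Theorem~4.1]{He} for $S^3$ and in \cite[Section~4]{HP} for null-homologous knots in general.

\begin{thm}[\cite{He,HP}]\label{large}
Give $\widehat{HFK}(M_n(K),K_n)$ the Alexander grading or its negative. Then $\mathcal P(\widehat{HFK}(M_n(K),K_n))$ converges coefficientwise to $\mathcal P(\HH(M,K))$ as $n\to+\infty$.
\end{thm}

The sutures of $Y_n$ have slope $n$. By Theorem~\ref{sutured}, $ECH(Y_n)\simeq\widehat{HFK}(-M_n(K),K_n)$, and the degree corresponds to the Alexander grading up to sign and shift. Now $-M_n(K)=(-M)_{-n}(K)$, and reversing the orientation dualizes $\widehat{HFK}$. Therefore
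\begin{equation}\label{limits}
\mathcal P(ECH(Y_n))\longrightarrow\mathcal P(\HH(\pm M,K))\qquad\text{as }n\to\pm\infty.
\end{equation}

\begin{prop}\label{dimensions}
$\mathcal P(H(C_\pm))=\mathcal P(\HH(\pm M,K))$.
\end{prop}

\begin{proof}
The complex $C(Y_\mu)$ is the cone of $1/e'$ on $C_+$. Its homology is $\widehat{HFK}(-M,K)$, which is nonzero and finite-dimensional. So $H(C_+)\neq0$, and there is $j_0$ such that $1/e':H(C_+)_j\to H(C_+)_{j-1}$ is injective for all $j<j_0$. Every chain is killed by a power of $1/e'$. Hence $H(C_+)_j=0$ for $j<j_0$.

Proposition~\ref{triangle} now gives
$$H(C_-)_i\simeq ECH(Y_n)_{i+n}\qquad\text{for all }i<j_0-n.$$
So $H(C_-)$ is finite-dimensional in each degree and vanishes below some degree $i_0$. It is nonzero: otherwise $ECH(Y_n)$ would be independent of $n$, whereas its dimension is unbounded by~\eqref{limits}. Letting $n\to-\infty$ proves the statement for $C_-$.

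Finally, Proposition~\ref{triangle} gives $H(C_+)_j\simeq ECH(Y_n)_j$ for all $j<i_0+n$. Letting $n\to+\infty$ proves the statement for $C_+$.
\end{proof}

\subsection{Connected sums}

For $N$ as in Theorem~\ref{knot}, let $A_-(N)=ECH(N,\alpha)$, and let $A_+(N)$ be the degreewise dual of $ECH(int(N),\alpha)$. Both are graded $\F[U]$-modules with $U$ of degree $1$. We must show that $A_\pm(N)\simeq\HH(\pm M,K)$ up to shift.

Take $\nu=1$. Then $C_-=ECC(N,\alpha)$ and $C_+=(C_0,d_0)$. Lemma~\ref{cancel} and Proposition~\ref{dimensions} give
\begin{equation}\label{one}
\mathcal P(A_\pm(N))=\mathcal P(\HH(\pm M,K)).
\end{equation}
The cone of $e$ on $ECC(N,\alpha)$ is quasi-isomorphic to the cokernel of $e$, which is the cone of $U$ on $ECC(int(N),\alpha)$. By Lemma~\ref{cancel}, the latter is quasi-isomorphic to $C(Y_\mu)$. So on both $A_+(N)$ and $A_-(N)$,
\begin{equation}\label{cone}
\dim\ker U+\dim\operatorname{coker}U=\dim\widehat{HFK}(M,K).
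\end{equation}

Given graded $\F[U]$-modules $A$ and $B$, let $(A*B)_j$ be the sum of the kernel and the cokernel of
$$U\otimes1+1\otimes U:(A\otimes_\F B)_{j-1}\to(A\otimes_\F B)_j.$$
Thus $A*B$ is the homology of the derived tensor product over $\F[U]$. It is additive in $B$, and its lowest nonzero degree is the sum of those of $A$ and $B$.

\begin{lemma}\label{kunneth}
$\mathcal P\big(A_\pm(N_1)*A_\pm(N_2)\big)=\mathcal P\big(\HH(\pm M_1,K_1)*\HH(\pm M_2,K_2)\big)$.
\end{lemma}

\begin{proof}
The knot filtration of a connected sum is the tensor product of the knot filtrations \cite[Theorem~7.1]{OS1}, and the complexes $\bigoplus_j\mathcal F_j$ are free over $\F[U]$. So the right-hand side is $\mathcal P(\HH(\pm(M_1\#M_2),K_1\#K_2))$. By Proposition~\ref{dimensions} it equals $\mathcal P(H(C_\pm))$ for $\nu=2$.

By Lemma~\ref{invariant}, $C_-$ is the cone of $e_1+e_2$ on $ECC(N_1)\otimes ECC(N_2)$, with $\sigma$ in degree $1$. Hence $H(C_-)\simeq A_-(N_1)*A_-(N_2)$.

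For $C_+$, consider the substitution $e_1=e_2=\sigma=e'=h'=0$, $h_1=h_2=h$, where $h^2=0$. It is a chain map onto the cone of $U\otimes1+1\otimes U$ on $ECC(int(N_1))\otimes ECC(int(N_2))$. Weight a generator by the action of its part in $int(N_1)\cup int(N_2)$. The weight-preserving differential is that of the tensor product of
$$\big(\RR[e_1,e_2,h',\sigma],\ e_1/h'+(e_1+e_2)/\sigma\big)\quad\text{and}\quad\big(\RR[e',h_1,h_2],\ (h_1+h_2)/e'\big).$$
The first is a Koszul complex with homology $\F$. The second has homology $\RR[h_1,h_2]/(h_1+h_2)=\RR[h]$. By Lemma~\ref{weights} the substitution is a quasi-isomorphism. So the dual of $H(C_+)$ is $A_+(N_1)*A_+(N_2)$.
\end{proof}

\subsection{Completion of the proof}

We recover the module structures by taking connected sums with torus knots.

\begin{proof}[Proof of Theorem~\ref{knot}]
Fix a sign, and shift all modules so that their lowest nonzero degree is $0$. Put $A=A_\pm(N)$ and $A'=\HH(\pm M,K)$. We write $\tau^d$ for a shift of degree by $d$.

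For $m\geq1$, let $B_m$ be the module $\HH$ of the positive torus knot $T(m+1,m+2)\subset S^3$, and let $\Delta$ be its Alexander polynomial. By \cite{OS2}, $\dim\widehat{HFK}$ is the number of terms of $\Delta$, and
$$\mathcal P(B_m)=\Delta(\tau)/(1-\tau)=\textstyle\sum_{j\in\Sigma}\tau^j,$$
where $\Sigma$ is the semigroup generated by $m+1$ and $m+2$. For any module with this series, $\dim\ker U+\dim\operatorname{coker}U$ is at least the number of terms of $\Delta$. Equality holds only if $U$ is an isomorphism between any two consecutive nonzero degrees, and this determines the module. Listing the maximal intervals in $\Sigma$, we obtain
\begin{equation}\label{Bm}
B_m\simeq\tau^{m(m+1)}\F[U]\oplus\bigoplus_{i=1}^m\tau^{(i-1)(m+1)}\,\F[U]/U^i.
\end{equation}

Let $K_2$ be this torus knot or its mirror, so that $\HH(\pm S^3,K_2)=B_m$. Give its exterior $N_2$ an admissible form with negative boundary, using Remark~\ref{existence}. By~\eqref{one}, \eqref{cone} and the previous paragraph, $A_\pm(N_2)\simeq B_m$. So Lemma~\ref{kunneth} shows that $A*B_m$ and $A'*B_m$ have the same dimension in every degree.

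The same is true of $A*\F[U]\simeq A$ and $A'*\F[U]\simeq A'$, by~\eqref{one}. By~\eqref{Bm} and induction on $m$, it is true of $A*(\F[U]/U^m)$ and $A'*(\F[U]/U^m)$ for all $m$. On the other hand,
$$\dim\big(A*(\F[U]/U^m)\big)_j=\dim A_j+\dim A_{j-m}-2\operatorname{rank}\big(U^m:A_{j-m}\to A_j\big).$$
Hence every power of $U$ has the same rank on $A$ and on $A'$ in every degree. Both modules are finitely generated, since they are bounded below and $U$ has finite-dimensional cokernel. They are therefore direct sums of graded cyclic modules, and these ranks determine the summands. We conclude that $A\simeq A'$. The minus sign gives (1), and the plus sign gives (2) after dualizing.
\end{proof}

\end{document}
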